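# Infinitely many coexisting periodic attractors in weakly injected diode lasers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the single mode rate equations of a semiconductor laser with optical injection can have infinitely many periodic attractors for the same values of the parameters. The linewidth enhancement factor may take any nonzero value, the pump any value above threshold, and the normalized detuning any value outside a countable set. When the ratio $T$ of the carrier and photon lifetimes is large, this occurs for injection rates as small as $T^{-1+o(1)}$. The exponent is sharp, because below a constant times $T^{-1}$ there is exactly one periodic attractor. We derive a pulse-to-pulse map with an exponentially small error, construct a quadratic homoclinic tangency, and show that the saddle involved is dissipative.

## 1 Introduction

A diode laser returns to its steady output through weakly damped relaxation oscillations, and a small signal from a second laser is enough to sustain them. The injected laser may then have several stable regimes under identical operating conditions. We ask how many such regimes can coexist, and how much injection is needed.

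The normalized rate equations for the complex field $E$ and the excess carrier number $N$ are

$$\frac{dE}{dt}=(1-ib)NE+\eta e^{-i\Omega t},\tag{1}$$

$$T\frac{dN}{dt}=P-N-P(1+2N)|E|^2.\tag{2}$$

Here $b$ is the linewidth enhancement factor, $P>0$ is the pump above threshold, $\eta$ is the injection rate and $\Omega$ is the detuning. We write $\omega\equiv\sqrt{2P/T}$ for the relaxation frequency and $\Delta\equiv\Omega/\omega$ for the normalized detuning. Periodic solutions are understood in the frame of the injected field. A *periodic attractor* is a periodic solution whose two nontrivial Floquet multipliers lie inside the unit circle.

Gavrielides, Kovanis, Varangis, Erneux and Lythe [1] observed two coexisting periodic states and explained them by a formal analysis of (1) and (2) for large $b$ and $T$. Their amplitude equations have isolated branches of solutions, finitely many of which are present at any given injection rate. Averaged equations in other limits were studied in [2–4].

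Numerical work has since revealed much more. It includes two periodic attractors coexisting with a chaotic one [5], saddle-focus homoclinic orbits [6], and accumulations of periodic windows in the parameter plane [7]; see the review [8]. These computations make infinite multistability plausible, but we know of no proof of it. Recent rigorous work on the model concerns the local bifurcations of its steady states [9].

We prove the following two statements for the full equations (1) and (2). In both, $b$, $P$ and $\Delta$ are fixed.

**Result 1.** *Let $b\ne0$ and $\Delta\neq0$, with $\pi b/\Delta^2$ irrational, and let $1/2\le\beta_1<\beta_2\le1$. There are $c>0$ and $T_0$ such that, for every $T\ge T_0$, the range*
$$T^{-\beta_2}<\eta<T^{-\beta_1}$$
*contains at least $c\sqrt{\ln T}$ disjoint open intervals with the following property. For all $\eta$ in a residual (in particular dense) subset of each interval, the laser has infinitely many periodic attractors.*

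**Result 2.** *Let $b$ be real and $\Delta\ne0,\pm1$. There are $c_0>0$ and $T_0$ such that, for $T\ge T_0$ and $0<\eta\le c_0/T$, the laser has exactly one periodic attractor. Every other periodic solution is unstable.*

Result 1 does not require $b$ to be large. Its arithmetic condition holds for all nonzero rational $b$ and $\Delta$, including the values $b=4$, $\Delta=0.1$ used in [1]. Result 2 shows that the limit $\beta_2\le1$ cannot be improved.

The proof uses several known ideas. The Toda form of the laser equations is due to Oppo and Politi [10]. Maps for large pulses were constructed for modulated lasers by Schwartz and Erneux [11], and our map has the form introduced by Ikeda [12] for a ring cavity. The Gaussian integral that measures the effect of the injection is familiar from slow passage through a Hopf bifurcation [13]. Spirals are a known source of tangencies near saddle-foci; see, for example, [14]. The step from a tangency to infinitely many sinks is the theorem of Newhouse and Robinson [15, 16]. Our task is to verify its hypotheses for the laser.

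Section 2 formulates the return map. Section 3 analyzes it and proves both results. The estimates behind the map are proved in the Appendix.

## 2 Formulation

We set $E=\mathcal E e^{-i\Omega t}$, $s=\omega t$ and $n=N/\omega$. Without approximation, (1) and (2) become

$$\mathcal E'=\lambda(n)\mathcal E+\kappa,\qquad n'=\tfrac12(1-|\mathcal E|^2)-\varepsilon nG,\tag{3}$$

where the prime denotes $d/ds$ and

$$\lambda(n)\equiv(1-ib)n+i\Delta,\quad G\equiv1+2P|\mathcal E|^2,\quad \kappa\equiv\frac\eta\omega,\quad \varepsilon\equiv\frac{\omega}{2P}.\tag{4}$$

Note that $\kappa/\varepsilon=\eta T$. Complex conjugation changes the signs of both $b$ and $\Delta$, so we assume $\Delta>0$.

The divergence of (3) is $2n-\varepsilon G$, and
$$\left(n^2+\tfrac12|\mathcal E|^2\right)'=n+\kappa\operatorname{Re}\mathcal E-2\varepsilon n^2G .$$
By Liouville's formula, the product $J$ of the nontrivial multipliers of any periodic solution therefore satisfies the exact identity

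$$\ln J=-2\kappa\oint\operatorname{Re}\mathcal E\,ds+\varepsilon\oint(4n^2-1)G\,ds.\tag{5}$$

If $\kappa=\varepsilon=0$, the substitution $\mathcal E=\exp[(1-ib)u+i\psi]$ gives the Toda oscillator

$$u'=n,\qquad n'=\tfrac12(1-e^{2u}),\qquad\psi'=\Delta.\tag{6}$$

Its energy is $H=n^2/2+V(u)$, with $V=(e^{2u}-1)/4-u/2$. We label an oscillation by its depth $\ell\equiv-\min u$. We denote its period by $\tau$ and its range $\max u-\min u$ by $U$. The Appendix shows that, as $\ell\to\infty$,

$$(\tau/4)^2=U+\ln2+o(1),\qquad U=\ell+O(\ln\ell),\qquad \partial_\ell U=1+o(1),\tag{7}$$

$$\partial_\ell\tau=(2+o(1))\,\ell^{-1/2},\qquad \partial_\ell^j\tau=o(\ell^{-1/2})\quad(j\ge2).\tag{8}$$

We study pulses separated by about $k$ beat periods, where $k$ is a large integer. Define $\ell_k$ by $\Delta\,\tau(\ell_k)=2\pi k$, and let $\gamma\equiv\Delta\,\partial_\ell\tau(\ell_k)$. Then

$$\ell_k=\left(\frac{\pi k}{2\Delta}\right)^2+O(\ln k),\qquad\gamma\sim\frac{4\Delta^2}{\pi k}.\tag{9}$$

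We introduce the nonzero constant
$$I\equiv2\int_{-\infty}^\infty e^{-(1-ib)\xi^2-2i\Delta\xi}\,d\xi=2\sqrt{\frac{\pi}{1-ib}}\;e^{-\Delta^2/(1-ib)}$$
and consider the parameters

$$\kappa=\frac{\gamma\mu}{|I|}e^{-\ell_k},\qquad \tfrac14\le\mu\le\tfrac13,\qquad 0<\varepsilon\le k^{-5}e^{-\ell_k}.\tag{10}$$

Thus $\mu$ is a rescaled injection rate. All estimates for $k\to\infty$ are uniform in these parameters. We call a function *negligible* if, for some $c>0$, it is $O(e^{-ck^2})$ and so is each of its derivatives with respect to the phase variables and $\mu$.

The flow crosses the section $\{n=0,\ |\mathcal E|<1/2\}$ transversally. We define a complex coordinate $w$ on it by
$$\mathcal E=\kappa p_+(0)+e^{-\ell_k}\frac{I}{|I|}\,w,$$
where the constant $p_+(0)$ is given by (27). The Appendix shows that the first return map $F$ is defined on the annulus $e^{-8/\gamma}\le|w|\le1$, and that it differs there by a negligible function from

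$$f(w)\equiv\gamma\mu+we^{i\Theta(|w|)},\qquad \Theta(r)\equiv\Delta\,\tau(\ell_k-\ln r)-2\pi k.\tag{11}$$

The rotation is the phase gained during one oscillation. The translation is the field supplied by the injection while the laser is dark. By (8), uniformly on the annulus,

$$\Theta(1)=0,\qquad r\partial_r\Theta=-\gamma(1+o(1)),\qquad (r\partial_r)^j\Theta=o(\gamma)\quad(j\ge2).\tag{12}$$

The map $f$ is reversible: the reflection $S(w)\equiv\gamma\mu-\bar w$ satisfies $Sf^{-1}S=f$. Hence $\tilde F\equiv SF^{-1}S$ also differs negligibly from $f$, on the smaller annulus $e^{-7/\gamma}\le|w|\le0.9$.

## 3 Bifurcation equations

We first find a saddle whose unstable manifold passes through $w=0$. The map winds such a curve into a spiral, which produces a tangency. We then use (5) to decide whether the saddle contracts area.

*The limiting flow.* On compact subsets of $0<|w|<0.9$, each of $f$, $F$ and $\tilde F$ equals $w+\gamma[\mu-iw\ln|w|+o(1)]$ in every $C^j$ norm, jointly in $w$ and $\mu$. They are therefore consistent one-step schemes, with step $\gamma$, for

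$$\dot x=\mu+y\ln r,\qquad\dot y=-x\ln r,\qquad w=x+iy,\quad r=|w|.\tag{13}$$

This flow conserves $K=\mu y+\frac12r^2(\ln r-\frac12)$. It has a saddle at $w=iy_*(\mu)$, where $y_*>1/e$ solves $-y_*\ln y_*=\mu$.

Put $y_0=e^{-1/2}$ and $\mu_0=y_0/2$. At $\mu=\mu_0$ the saddle is $iy_0$, its eigenvalues are $\pm1/2$, and it lies on the level $K=0$. For $0<r<y_0$ this level is given by
$$y/r=\sigma(1-\ln\sigma),\qquad\sigma\equiv r/y_0 .$$
The right side increases from 0 to 1, so the level consists of two arcs joining the saddle to the origin. Since $r\dot r=\mu x$, the arc with $x<0$ is an unstable branch. It reaches the origin tangent to the negative real axis.

We now fix a small $\delta>0$, write $\delta_1\equiv\delta\ln(1/\delta)$, and restrict $\mu$ to $|\mu-\mu_0|\le\delta^{3/2}$. The constants in (14)–(17) are independent of $\delta$, and $k$ is taken large after $\delta$ has been chosen.

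Near the origin $\dot x>0$ and $K_y>0$. The unstable branch is thus a graph $y=Y(x,\mu)$ over $-2\delta\mu_0\le x\le-\delta\mu_0/2$. It lies on the level $K=K_*(\mu)$ of the saddle, where $K_*(\mu_0)=0$ and $dK_*/d\mu=y_*$. Solving for $Y$ and using $y_0/\mu_0=2$, we find

$$Y=2(\mu-\mu_0)+O(\delta\delta_1),\qquad Y_x=O(\delta_1),\qquad Y_\mu=2+O(\delta_1).\tag{14}$$

*The invariant manifolds of the maps.* By the implicit function theorem, each of the three maps has a unique fixed point near the saddle, located at $iy_*+o(1)$. For fixed $s$, its iterate of order $\lfloor s/\gamma\rfloor$ converges in every $C^j$ to the time $s$ map of (13), near any orbit segment in $0<r<0.9$. This follows from the discrete Gronwall inequality for the scheme and its variational equations.

The fixed point is therefore a saddle. Local invariant manifolds depend smoothly on parameters and continuously on the family of maps [17]. We apply this to the iterate with $s=1$ and then iterate for a fixed time. The unstable manifold of each map thus contains a graph $y=Y_k(x,\mu)$ that converges to $Y$ in every $C^j$.

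The three graphs differ negligibly. To see this, suppose that $F-f=O(e^{-ck^2})$, and apply the same argument to
$$f+\theta e^{ck^2/2}(F-f),$$
with $\theta\in[-1,1]$ as an additional parameter. The resulting graphs have bounded derivatives in $(x,\mu,\theta)$, and $F$ corresponds to $\theta=e^{-ck^2/2}$. The map $\tilde F$ is treated in the same way.

The last part of the approach to the origin needs a direct estimate, because $f$ is singular there. Let $|v|\le\gamma\mu/4$, $v_j\equiv f^{-j}(v)$ and $M\equiv\lfloor\delta/\gamma\rfloor$. Then
$$v_{j+1}=(v_j-\gamma\mu)\,e^{-i\Theta(|v_j-\gamma\mu|)} .$$
By (12), the rotation moves a point of modulus at most $\delta$ by at most $2\gamma\delta_1$. Induction gives

$$|v_j+j\gamma\mu|\le\tfrac14\gamma\mu+2j\gamma\delta_1,\qquad\tfrac12j\gamma\mu\le|v_j|\le\delta\qquad(1\le j\le M).\tag{15}$$

The derivative of the $j$th step is $\mathrm{Id}+O(\gamma\ln(1/|v_j|))$. By (15), these error terms have sum $O(\delta_1)$. The derivative of each step with respect to $\mu$ is $O(\gamma)$. Hence

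$$v_M=-\delta\mu+O(\delta\delta_1),\qquad D_vv_M=\mathrm{Id}+O(\delta_1),\qquad\partial_\mu v_M=O(\delta).\tag{16}$$

Each higher derivative of $v_M$ is bounded by a power of $k$. Indeed, this is true for a single step because $|v_j|\ge\gamma\mu/2$, there are $O(k)$ steps, and all products of consecutive first derivatives are bounded.

The point $v=x+iy$ belongs to the unstable manifold of $f$ if
$$g\equiv\operatorname{Im}v_M-Y_k(\operatorname{Re}v_M,\mu)$$
vanishes. From (14) and (16),

$$\begin{gathered}g=-2(\mu-\mu_0)+O(\delta\delta_1),\\ g_x=O(\delta_1),\qquad g_y=1+O(\delta_1),\qquad g_\mu=-2+O(\delta_1).\end{gathered}\tag{17}$$

Since $\delta\delta_1\ll\delta^{3/2}$, there is a value $\mu_k$ with $|\mu_k-\mu_0|\le\delta^{3/2}/2$ for which $g$ vanishes at $v=0$. For $|x|\le k^{-2}$ and $|\mu-\mu_k|\le k^{-2}$, the equation $g=0$ defines a graph $y=h(x,\mu)$ with

$$h(0,\mu_k)=0,\qquad|h_x|\le\tfrac14,\qquad1\le h_\mu\le3.\tag{18}$$

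Each derivative of $h$ is bounded by a power of $k$.

Replacing $f$ by $F$ or $\tilde F$ changes $g$ negligibly, because $O(k)$ steps with these derivative bounds cannot offset a factor $e^{-ck^2}$. We obtain two graphs $h^u$ and $h^s$ that differ negligibly from $h$. The first lies in the unstable manifold of the saddle $w_*$ of $F$. The image of the second under $S$ lies in the stable manifold of $w_*$.

*The tangency.* Let $\alpha\equiv\arctan h_x(0,\mu_k)$, and define $r_k$ by $\Theta(r_k)=\pi-2\alpha$. By (12) and (18), $e^{-4/\gamma}<r_k<e^{-2/\gamma}$. This radius lies well inside the annulus. It is smaller than every power of $1/k$ and much larger than any negligible quantity. We introduce bounded variables $\rho$ and $m$ by

$$r=r_ke^\rho,\qquad\mu=\mu_k-\frac{\gamma r_k\,m}{2h_\mu(0,\mu_k)\cos\alpha}.\tag{19}$$

On this scale, Taylor's formula shows that both graphs satisfy
$$\frac{y\cos\alpha-x\sin\alpha}{r_k}=-\frac{\gamma m}2+o(\gamma).$$
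On either graph, the point with $x>0$ and modulus $r$ therefore has argument
$$\varphi=\alpha-\tfrac12\gamma me^{-\rho}+o(\gamma).$$
Moreover, (12) gives $\Theta(r)=\pi-2\alpha-\gamma\rho+o(\gamma)$. These estimates hold in $C^2$ on compact sets of $(\rho,m)$.

We now use polar coordinates centered at $\gamma\mu$. The image of the unstable arc under $F$ has angle $\varphi+\Theta+o(\gamma)$ at radius $r$. The stable arc has angle $\pi-\varphi+o(\gamma)$ at the same radius. The second angle minus the first, divided by $\gamma$, is

$$D(\rho,m)=\rho+me^{-\rho}+o(1)\quad\text{in }C^2.\tag{20}$$

The bifurcation equations for a homoclinic tangency are $D=D_\rho=0$. Their limit has the solution $(\rho,m)=(-1,1/e)$, where $D_{\rho\rho}=1$ and $D_m=e$. The Jacobian of $(D,D_\rho)$ there is $-e\neq0$. Hence, for all large $k$, the exact equations have a nearby solution with $D_{\rho\rho}\ne0$ and $D_m\ne0$.

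Thus $F$ has a quadratic homoclinic tangency at some $\mu=\hat\mu_k(\varepsilon)$, and $\mu$ unfolds it with nonzero speed. By construction, the closure of the homoclinic orbit lies in the interior of the annulus.

*Dissipation at the saddle.* The map $f$ preserves area, so the sign of $\ln J$ is hidden in the negligible remainder. We recover it from (5).

The periodic solution through $w_*$ follows a Toda oscillation of depth $\ell_k-\ln|w_*|$, up to a negligible error in $(\mathcal E,n)$. The Appendix shows that

$$\oint\mathcal E\,ds=e^{i\Phi_p}\,[C_b+o(1)],\qquad C_b\equiv\sqrt2\,B\!\left(\frac{1-ib}2,\frac12\right).\tag{21}$$

Here $\Phi_p$ is the phase of the field at the peak of the pulse, and $B$ is Euler's beta function. The expression of $B$ in terms of gamma functions shows that $C_b\ne0$.

By (6), $\Phi_p=\arg I+\arg w_*+\Delta\tau/2-bU+o(1)$. We have $\arg w_*=\pi/2+o(1)$ and $\Delta\tau/2=\pi k+o(1)$, while (7) gives
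$$U=\left(\frac{\pi k}{2\Delta}\right)^2-\ln(2y_*)+o(1).$$
The last integral in (5) is $O(k^3)$, because $n^2=O(k^2)$ and $\oint e^{2u}ds=\tau=O(k)$. We conclude that

$$\ln J=-2\kappa|C_b|\left[\cos\left(\chi_k+b\ln\frac{y_*}{y_0}\right)+o(1)\right]+O(\varepsilon k^3),\tag{22}$$

where

$$\chi_k\equiv\arg(iIC_b)+b\ln(2y_0)+\pi k-\frac{\pi^2b}{4\Delta^2}k^2.\tag{23}$$

By (10), $\varepsilon k^3=o(\kappa)$. We choose $\delta$ so small that $|b\ln(y_*/y_0)|\le1/4$. Then $J<1$ for every large $k$ with $\cos\chi_k>1/2$.

Weyl's theorem [18] states that the values at the positive integers of a nonconstant polynomial with irrational leading coefficient are equidistributed modulo one. The leading coefficient of $\chi_k/2\pi$ is $-\pi b/(8\Delta^2)$, which is irrational by assumption. Hence the integers with $\cos\chi_k>1/2$ have density $1/3$.

*Infinitely many attractors.* We use the Newhouse–Robinson theorem in the following form [15–17].

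> Let a smooth one-parameter family of surface diffeomorphisms have a saddle fixed point whose Jacobian has modulus less than one. Suppose that a quadratic homoclinic tangency of this saddle is unfolded with nonzero speed at $\hat\mu$. Then every neighborhood of $\hat\mu$ contains an open interval, on a residual subset of which the map has infinitely many hyperbolic periodic sinks.

The theorem is local. It involves only a neighborhood of the closure of the homoclinic orbit, and the sinks lie in that neighborhood. It therefore applies to $F$ for every large $k$ with $\cos\chi_k>1/2$ and every $\varepsilon$ allowed by (10). Distinct periodic sinks of $F$ are distinct periodic attractors of (3).

To return to the original parameters, choose $\beta_1<\tilde\beta_1<\tilde\beta_2<\beta_2$ and consider the integers $k$ with
$$(\tilde\beta_1-\tfrac12)\ln T\le\left(\frac{\pi k}{2\Delta}\right)^2\le(\tilde\beta_2-\tfrac12)\ln T .$$
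Since $\varepsilon=(2PT)^{-1/2}$ and $\tilde\beta_2<1$, the bound on $\varepsilon$ in (10) holds for large $T$. By (9) and (10), $\eta=\omega\kappa$ lies between $T^{-\beta_2}$ and $T^{-\beta_1}$.

These integers fill an interval whose endpoints are fixed multiples of $\sqrt{\ln T}$, and asymptotically one third of them satisfy $\cos\chi_k>1/2$. The corresponding ranges of $\eta$ are disjoint because $\ell_{k+1}-\ell_k\to\infty$. This proves Result 1.

*Injection below $c_0/T$.* We now drop (10). We assume instead that $\Delta\ne1$, that $\varepsilon$ is small, and that $\kappa\le c_0\varepsilon$ with $c_0\le1$. Constants depend only on $b$, $P$ and $\Delta$. We write $\mathcal E=e^{u+i\Phi}$ and set $H=\infty$ where $\mathcal E=0$.

We first exclude attractors of large energy. If $H_0$ is large, the set $\{H>H_0,\ |n|\le2\}$ has two components, in which $|\mathcal E|$ is respectively small and large. The ratio $G/|n'|$ is close to $2$ in the first and close to $4P$ in the second. We fix $H_0$ so that this ratio varies by a factor less than 2 in each component.

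A periodic solution contained in $H>H_0$ crosses $[-2,2]$ monotonically in $n$ whenever it enters this interval. The integral of $4n^2-2$ over $[-2,2]$ is $40/3$, and the integral of its negative part is less than 2. Hence each crossing contributes a positive amount to $\oint(4n^2-2)G\,ds$. The integrand is also positive for $|n|>2$, so
$$\oint(4n^2-1)G\,ds\ge\oint G\,ds .$$
Since $2|\mathcal E|\le G/\sqrt{2P}$, identity (5) gives $J>1$ if $c_0<\sqrt{2P}$. Such a solution is unstable.

Next consider a solution that meets $H\le H_0$. It satisfies
$$u'=n+\kappa e^{-u}\cos\Phi,\qquad\Phi'=\Delta-bn-\kappa e^{-u}\sin\Phi .$$
We subtract the linear response by setting
$$\tilde u=u-\frac{\kappa\Delta\sin\Phi}{\Delta^2-1},\qquad\tilde n=n-\frac{\kappa\cos\Phi}{\Delta^2-1},\qquad a=|\tilde u|+|\tilde n| .$$
On the compact set $H\le H_0+1$, substitution gives
$$\begin{aligned}\tilde u'&=\tilde n+O(\kappa a+\kappa\varepsilon),\\ \tilde n'&=\tfrac12(1-e^{2\tilde u})-\varepsilon\tilde n(1+2Pe^{2\tilde u})+O(\kappa a+\kappa\varepsilon).\end{aligned}$$
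The function $L\equiv H(\tilde u,\tilde n)+\varepsilon\tilde u\tilde n/2$ is comparable to $a^2$ and equals $H(u,n)+O(\varepsilon)$. Since $\tilde u(e^{2\tilde u}-1)$ is comparable to $\tilde u^2$ on this set, we obtain

$$L'\le-c_1\varepsilon L+C\kappa L+C\kappa\varepsilon\sqrt L,\qquad c_1>0.\tag{24}$$

If $c_0$ is small, the solution therefore remains in $H\le H_0+1$. Eventually it remains in a disk $u^2+n^2\le C_1\kappa^2$.

In this disk $\Phi'=\Delta+O(\kappa)>0$, and we may use $\Phi$ as time. The resulting $2\pi$-periodic system for $(u,n)$ has Jacobian matrix
$$\frac1\Delta\begin{pmatrix}0&1\\-1&-\varepsilon(1+2P)\end{pmatrix}+O(\kappa).$$
The constant matrix contracts the quadratic form $u^2+n^2+\varepsilon un$ at a rate bounded below by a constant times $\varepsilon$. For small $c_0$, this dominates the $O(\kappa)$ term.

Any two solutions that stay in the disk thus approach each other exponentially in $\Phi$. Applying this to a solution and its translate by $2\pi$ shows that they all converge to one periodic solution, whose multipliers lie inside the unit circle. This proves Result 2.

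## 4 Discussion

We have shown that the injected laser equations have infinitely many coexisting periodic attractors at a fixed nonzero value of the linewidth enhancement factor. The attractors are trains of pulses with peak intensity $(2+o(1))\ln(\omega/\eta)$. Any prescribed finite number of them is present on an open dense subset of each interval in Result 1. Any finite collection also survives sufficiently small changes of the equations, such as a small gain saturation.

The scale $\eta=O(1/T)$ appeared in [1] as the limit of validity of Adler's equation near locking. At a fixed normalized detuning, we find the same scale in a different role. Below a small multiple of it the periodic attractor is unique, while infinitely many occur within a factor $T^{o(1)}$ above it.

The results have limits. We have not estimated $T_0$, and we make no claim for a particular value such as $T=1000$. Our attractors lie outside the locking range and are distinct from the nearly harmonic branches of [1]. A residual set may have zero measure. We also give no lower bound on the basins of attraction, so noise may leave only a few of the attractors observable.

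The conditions on $b$ in Result 1 are used only to control the sign in (22). For $b=0$ we have $\chi_k=\pi/2+\pi k$, and the leading term vanishes. This agrees with the reversibility of the undamped equations found in [19]. It is thus the amplitude-phase coupling, however weak, that allows the saddle to contract area.

## 5 Appendix: derivation of the return map

*The period.* Let $u_+\equiv\max u$ and $\zeta\equiv u_+-u$. Conservation of $H$ in (6) gives

$$e^{2u_+}=\frac{2U}{1-e^{-2U}},\qquad n^2=Uq(\zeta/U),\qquad q(\xi)\equiv\frac{1-e^{-2U\xi}}{1-e^{-2U}}-\xi .\tag{25}$$

Thus $\ell=U-u_+$ and $\tau=2\sqrt U\int_0^1q^{-1/2}d\xi$.

We let $U$ be complex, with $|\operatorname{Im}U|\le1$ and $\operatorname{Re}U\to\infty$. For $1/2\le\xi\le1$ we have $q=(1-\xi)[1+O(|U|e^{-\operatorname{Re}U})]$. For $\xi=\zeta/|U|\le1/2$ we have

$$\operatorname{Re}q\ge c\min(\zeta,1),\qquad|q-(1-\xi)|\le Ce^{-\zeta}.\tag{26}$$

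The first bound follows from $\operatorname{Re}(1-e^{-2U\xi})\ge1-e^{-\zeta}$ and $1-e^{-1}>1/2$. Dominated convergence in $\zeta$ now gives, uniformly in the strip,
$$U\int_0^1\left[q^{-1/2}-(1-\xi)^{-1/2}\right]d\xi\to\int_0^\infty\left[(1-e^{-2\zeta})^{-1/2}-1\right]d\zeta=\ln2 .$$
Hence $\tau=4\sqrt U+(2\ln2+o(1))/\sqrt U$. Since $\tau$ is analytic in the strip, Cauchy's estimates show that every derivative of $\tau-4\sqrt U$ of positive order is $o(U^{-1/2})$ for real $U$. By (25), $\partial_\ell U=1+O(1/U)$, and the higher derivatives of $U$ are $O(1/U)$. This proves (7) and (8).

*The pulse integral.* Let $s(\zeta)$ be the time from the peak to the level $u_+-\zeta$. The oscillation of $u$ is symmetric about its peak. The integral of the field between successive minima is therefore
$$2e^{i\Phi_p}\frac{e^{u_+}}{\sqrt U}\int_0^Ue^{-(1-ib)\zeta}\cos\big(\Delta\,s(\zeta)\big)\,q(\zeta/U)^{-1/2}\,d\zeta .$$
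As $U\to\infty$, we have $e^{u_+}/\sqrt U\to\sqrt2$, and $s(\zeta)\to0$ for fixed $\zeta$. The range $\zeta\ge U/2$ contributes $O(Ue^{-U/2})$, and (26) gives an integrable bound on the rest. The coefficient of $e^{i\Phi_p}$ thus tends to
$$2\sqrt2\int_0^\infty e^{-(1-ib)\zeta}(1-e^{-2\zeta})^{-1/2}\,d\zeta=C_b .$$
Together with the comparison below, this proves (21).

*The map.* Between pulses, the injection term in (3) is as large as the field. We remove it by means of the functions

$$p_\pm(n)\equiv-2\int_0^{\pm\infty}\exp\left[-(1-ib)(2n\xi+\xi^2)-2i\Delta\xi\right]d\xi .\tag{27}$$

The function $p_\pm$ and each of its derivatives are bounded for $\pm n\ge-1$. Differentiation under the integral gives $dp_\pm/dn=2(\lambda p_\pm+1)$, and we have $p_-(0)-p_+(0)=I$. The variables $Z_\pm\equiv\mathcal E-\kappa p_\pm(n)$ therefore satisfy exactly

$$Z_\pm'=\lambda(n)Z_\pm+\kappa\frac{dp_\pm}{dn}\left(\tfrac12|\mathcal E|^2+\varepsilon nG\right),\tag{28}$$

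$$Z_+=Z_-+\kappa I\qquad\text{at }n=0 .\tag{29}$$

We use $Z_+$ while $n\ge0$ and $Z_-$ while $n\le0$, and we write $Z_\pm=\exp[(1-ib)u+i\psi]$. Consider the region
$$-\ell_k-8/\gamma-1\le u\le\ln(Ck),\qquad -1\le\pm n\le Ck .$$
There $\kappa/|Z_\pm|\le e^{O(k)}$ and $\mathcal E=Z_\pm+O(\kappa)$. The last term of (28), divided by $Z_\pm$, is consequently bounded by $(\kappa+\varepsilon)e^{O(k)}$. So is the difference between $n'$ and $\frac12(1-e^{2u})$. The same bounds hold for each derivative of these terms with respect to $(u,n,\psi,\mu)$. By (9) and (10), the equations for $(u,n,\psi)$ are a negligible perturbation of (6).

Start at $n=0$ with $Z_+=e^{-\ell_k}(I/|I|)w$, where $w$ is in the annulus. The corresponding solution of (6) has depth $\ell_k-\ln|w|$ and period $\tau=O(k)$. In a tube of radius $1/2$ around it, the Lipschitz constant of (6) at time $s$ is $O(1+e^{2u(s)})$. Its integral over a period is $O(k)$, because $\oint e^{2u}ds=\tau$. By Gronwall's inequality, perturbations are amplified by at most $e^{O(k)}$. On each half of the oscillation, the true solution therefore stays in the tube and differs from the Toda solution by $O(e^{-\ell_k/2})$.

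The variational equations of every order have the same linear part. Their sources are polynomials in derivatives of lower order, with coefficients $O(k^2)$. By induction on the order, the derivatives of both flows are bounded by $e^{O(k)}$, and their differences are $O(e^{-\ell_k/2})$. Changing from $(u,\psi)$ to $w$ introduces only further factors $e^{O(k)}$.

The true solution can reach $n=0$ only near a turning point of the Toda solution, where $|n'|\ge1/4$. By the implicit function theorem, the crossing times and crossing points are also perturbed negligibly. At the peak $|Z_\pm|\ge1$, so the change of variable (29) is negligible there.

After a full Toda period, $u$ has returned to its initial value and $\psi$ has increased by $\Delta\tau$. The solution therefore returns to the section with
$$Z_-=e^{-\ell_k}\frac I{|I|}\left[we^{i\Theta(|w|)}+\text{negligible}\right].$$
Finally we apply (29). By (10), $\kappa I=\gamma\mu\,e^{-\ell_k}I/|I|$, so the new value of $w$ is $f(w)$ plus a negligible function. This is the statement made in (11).

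## References

1. A. Gavrielides, V. Kovanis, P. M. Varangis, T. Erneux and G. Lythe, Quantum Semiclass. Opt. **9**, 785 (1997); arXiv:chao-dyn/9709012.
2. H. G. Solari and G.-L. Oppo, Opt. Commun. **111**, 173 (1994).
3. B. Krauskopf, W. A. van der Graaf and D. Lenstra, Quantum Semiclass. Opt. **9**, 797 (1997).
4. M. Nizette, T. Erneux, A. Gavrielides and V. Kovanis, Physica D **161**, 220 (2002).
5. S. Wieczorek, B. Krauskopf and D. Lenstra, Opt. Commun. **183**, 215 (2000).
6. S. Wieczorek and B. Krauskopf, Nonlinearity **18**, 1095 (2005).
7. C. Bonatto and J. A. C. Gallas, Phys. Rev. E **75**, 055204 (2007).
8. S. Wieczorek, B. Krauskopf, T. B. Simpson and D. Lenstra, Phys. Rep. **416**, 1 (2005).
9. A. Martín-Ruiz, E. Chan-López and C. A. Marín-Mendoza, arXiv:2611.33746 (2026).
10. G.-L. Oppo and A. Politi, Z. Phys. B **59**, 111 (1985).
11. I. B. Schwartz and T. Erneux, SIAM J. Appl. Math. **54**, 1083 (1994).
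12. K. Ikeda, Opt. Commun. **30**, 257 (1979).
13. A. I. Neishtadt, Differential Equations **23**, 1385 (1987).
14. I. S. Labouriau and A. A. P. Rodrigues, *Dense heteroclinic tangencies near a Bykov cycle*, arXiv:1402.5455.
15. S. E. Newhouse, Publ. Math. IHÉS **50**, 101 (1979).
16. C. Robinson, Commun. Math. Phys. **90**, 433 (1983).
17. J. Palis and F. Takens, *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations* (Cambridge University Press, 1993).
18. H. Weyl, Math. Ann. **77**, 313 (1916).
19. A. Politi, G.-L. Oppo and R. Badii, Phys. Rev. A **33**, 4055 (1986).
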